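\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exponentially small motional heating in the fast Rydberg gate\\ without polarizability matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Motional heating in a Rydberg gate can be reduced by matching the polarizabilities of the ground and Rydberg states, or by switching the trap off and refocusing the motion afterwards. Matching restricts the trapping wavelength. The best known refocusing sequences must be tuned to the trap frequencies and leave an anharmonic heating of order $U_0^{-4}$, where $U_0$ is the trap depth. We give an explicit intensity waveform for which the heating is smaller than every power of $1/U_0$. For a dark time $\tau$ and trap frequency $\omega$, the excitation probability is proved to be exponentially small in $(U_0/\hbar\omega^2\tau)^{1/2}$. The proof treats the full three-dimensional anharmonic potential. The waveform needs no frequency tuning, no additional laser power, and no condition on the Rydberg polarizability. For fast gates we also determine the shortest duration of an untuned waveform with a given error, up to a doubly logarithmic factor.
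\end{abstract}

\maketitle

Neutral atoms held in optical lattices and tweezers are a leading platform for quantum computation. Their internal states store the qubits, and fast two-qubit gates are obtained by conditional excitation to Rydberg levels \cite{jaksch}. The trapping light generally exerts different forces on the ground and Rydberg states. A gate therefore disturbs the atomic motion, and the resulting heating accumulates over a long computation.

Safronova, Williams, and Clark \cite{swc} proposed to remove this effect by choosing a wavelength at which the two states have equal polarizabilities, and found one near 790~nm in Rb. The idea has since been extended to other wavelengths and trap geometries \cite{zrs,gold}. An exact match eliminates the differential force, but it constrains the trap. The 790~nm point, for example, lies between the two $D$ lines and gives a scattering rate of order 10~s$^{-1}$ \cite{swc}. The alternative considered in Ref.~\cite{swc} is to extinguish the trap for the gate time $\tau$. This works at any wavelength, but excites an atom of vibrational frequency $\omega$ with probability of order $(\omega\tau)^2$.

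A correctly timed second dark interval reverses this excitation in a harmonic trap \cite{kim,magro,sagi}. The most complete treatment is that of Sagi {\it et al.} \cite{sagi}, who refocus up to three harmonic modes exactly. In a tweezer of depth $U_0$ their echo leaves a heating of order $U_0^{-2}$, which a composite sequence reduces to order $U_0^{-4}$. The timings depend on the trap frequencies.

Here we suppress the heating beyond all orders in the anharmonicity, without tuning to those frequencies. We show that for every $\tau\ge\hbar/U_0$ there is an explicit waveform, containing dark windows of length $\tau$, after which an atom has left the motional ground state of a tweezer with probability
\begin{equation}
\mathcal P\le C\exp\left[-c\left(\frac{U_0}{\hbar\omega^2\tau}\right)^{1/2}\right].
\label{main}
\end{equation}
The positive constants $c$ and $C$ depend only on the shape of the tweezer. The schemes are compared in Table~\ref{tab}.

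The waveform lowers the trap, gradually turns on a periodic chopping, and then reverses both steps. These ingredients are known. Traps have been lowered before release \cite{madjarov,cao} and chopped periodically \cite{hutzler}, and Zhang {\it et al.} \cite{zhang} use periodic modulation specifically to avoid heating in gate circuits. Slow switching of a periodic drive is also a familiar idea \cite{breuer}, although a strict adiabatic limit generally does not exist \cite{hone}. Exponentially slow heating under fast driving has been proved for classical systems \cite{neishtadt} and for lattices with bounded local terms \cite{abanin}. Our contribution is a specific envelope, a nonperturbative bound for it, and a lower bound on the duration of any competing waveform. The bound must be uniform in the depth, since an estimate based on the norm of the potential would require $U_0\tau/\hbar\ll1$, the opposite of the usual situation.

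\begin{table}
\caption{\label{tab} Scaling of the excitation out of the motional ground state, with $\hbar=1$. The first two rows are for $\omega\tau\ll1$, and $\delta\alpha/\alpha$ is the fractional polarizability mismatch. The echo rows are for fixed $\omega\tau$ and exactly known frequencies.}
\begin{ruledtabular}
\begin{tabular}{lll}
Scheme & Tuned to & Excitation\\
\hline
Matching \cite{swc} & wavelength & $(\omega\tau\,\delta\alpha/\alpha)^2$\\
Sudden release \cite{swc} & --- & $(\omega\tau)^2$\\
Echo \cite{sagi} & trap frequency & $(\omega/U_0)^2$\\
Composite \cite{sagi} & trap frequency & $(\omega/U_0)^4$\\
This work & --- & $e^{-c\sqrt{U_0/(\omega^2\tau)}}$
\end{tabular}
\end{ruledtabular}
\end{table}

We first specify the model, in units where $\hbar$ and the atomic mass $M$ equal 1. As in Ref.~\cite{swc}, the subject is the disturbance caused by the trapping light. Both qubit states see the same potential, and photon recoil, interatomic forces, and gravity are omitted. The Rydberg level is populated only while the light is off. The evolution is then exactly a product of the internal gate and a motional evolution generated by
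\begin{equation}
K+u(t)V(\mathbf r),\qquad K=\mathbf p^2/2,
\end{equation}
where $u\ge0$ is the relative intensity. The Rydberg polarizability does not enter, and the trap does not entangle the qubit with the motion. We write $H=K+V$.

We assume that $V\ge0$ and that, for some length $\ell$, its Hessian has a Fourier representation
\begin{equation}
V''(\mathbf r)=\int e^{i\mathbf q\cdot\mathbf r}d\mu(\mathbf q),\quad
\int e^{\ell|\mathbf q|}\|d\mu(\mathbf q)\|\le\omega^2 .
\label{class}
\end{equation}
We put $U=\omega^2\ell^2/2$. Harmonic traps belong to this class. So do lattices and focused monochromatic beams, including aberrated ones, because their intensities contain only bounded wave vectors. For a tweezer of fixed shape we take $\ell$ proportional to the waist. Then $\omega$ and $U$ are fixed multiples of the radial frequency and of $U_0$. Below, $c$ and $C$ are positive constants that may change from line to line. They are absolute until stated otherwise.

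The waveform is built from a step $S(t)$, which rises from 0 to 1 on $|t|\le t_0$ according to
\begin{equation}
\dot S(t)\propto e^{-\cosh(t/b)},\qquad \cosh(t_0/b)=4L .
\label{step}
\end{equation}
The parameter $L$ sets the accuracy. Let $h(t)$ be the triangular wave with period $2\tau$, slopes $\pm1$, and zero mean, so that $|h|\le\tau/2$. Given an energy resolution $0<\Delta\le\omega$, we take $b=4L/\Delta$ and
\begin{equation}
\begin{aligned}
u(t)&=1+A(t)\dot h(t),\\
A(t)&=S(t+t_0+b)-S(t-t_0-b).
\end{aligned}
\label{wave}
\end{equation}
Thus $0\le u\le2$. For $|t|\le b$ we have $A=1$, and the light is completely off during every other interval of length $\tau$. Each of these windows can hold a gate. The total duration is
\begin{equation}
T=4t_0+2b\le C\Delta^{-1}L\ln L .
\label{time}
\end{equation}

Our first result is the following. {\it There are absolute constants $c_0\le1$ and $L_0$ with this property. Let $E\ge0$, $L\ge L_0$, and $a=3E+48L\omega$, and suppose that}
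\begin{equation}
a\le U,\qquad \omega\tau a\le c_0\Delta .
\label{cond}
\end{equation}
{\it If the initial state has its energy in an interval $I\subset[0,E]$, then after the waveform (\ref{wave}) its component with energies at distance $\Delta$ or more from $I$ has norm at most $e^{-L}$.}

No spectral gap is assumed. If a level or band in $[0,E]$ is separated from the rest of the spectrum by $\Delta$, the atom leaves it with probability at most $e^{-2L}$. For fixed $E/\omega$ and $\Delta/\omega$, and $U\tau\ge1$, Eq.~(\ref{cond}) allows $L$ of order $1/(\omega\tau)$.

The proof has three steps. We show that the trapping force rarely transfers much more energy than $\omega$, use this to discard energies above $a$, and then shift the envelope in complex time. All derivatives of $V$ beyond the first are bounded, so the Schwartz functions form a core for $H$ and are preserved by the evolution. Commutators are computed on these functions.

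For the first step, let $\mathbf F=\nabla V$ and $D=(\mathbf p\cdot\mathbf F+\mathbf F\cdot\mathbf p)/2$. Taylor's theorem gives $0\le V(\mathbf r-\mathbf F/\omega^2)\le V-\mathbf F^2/(2\omega^2)$. Also, $KV+VK=\sum_jp_jVp_j-\nabla^2V/2\ge-3\omega^2/2$. Hence
\begin{equation}
\mathbf F^2\le2\omega^2V,\qquad
\|V\psi\|^2\le\|H\psi\|^2+\tfrac32\omega^2\|\psi\|^2 .
\label{basic}
\end{equation}
We use an exponential conjugation of the type introduced by Combes and Thomas \cite{ct}, with a bounded function of energy as the weight. Put $R=(H+a)^{-1}$ and $O_s=e^{-sR}Oe^{sR}$. Then $(OO')_s=O_sO'_s$, and
\begin{equation}
\frac{dO_s}{ds}=R\,[H,O]_s\,R .
\label{flow}
\end{equation}
Writing $e_{\mathbf q}=e^{i\mathbf q\cdot\mathbf r}$ and using braces for anticommutators, we have
\begin{equation}
\begin{gathered}
{}[H,p_j]=iF_j,\qquad
[H,e_{\mathbf q}]=\tfrac12\{\mathbf q\cdot\mathbf p,e_{\mathbf q}\},\\
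[H,F_j]=-\frac i2\sum_l\int\{p_l,e_{\mathbf q}\}\,d\mu_{jl}(\mathbf q).
\end{gathered}
\label{comm}
\end{equation}

Let $X(y)$ be the supremum of $\|O_sR^{1/2}\|$ over real $|s|\le ya^2$ and over $O=\mathbf n\cdot\mathbf p$ and $O=\mathbf n\cdot\mathbf F/\omega$, with $\mathbf n$ a complex unit vector. Taking adjoints shows that $X$ also bounds $\|R^{1/2}O_s\|$. The function $X$ is continuous, and $X(0)\le\sqrt2$ by Eq.~(\ref{basic}). Since $\|R\|\le1/a$, Eqs.~(\ref{flow}) and (\ref{comm}) give
\begin{equation}
\|(e_{\mathbf q})_s\|\le\exp\Big(|\mathbf q|\sqrt a\int_0^yX\,dy'\Big).
\end{equation}
As long as $\sqrt a\int_0^yX\,dy'\le\ell$, Eq.~(\ref{class}) therefore implies, for both types of $O$,
\begin{equation}
\|R^{1/2}[H,O]_sR\|\le\omega X/a .
\label{one}
\end{equation}
Inserting this in Eq.~(\ref{flow}) gives $X(y)\le\sqrt2+\omega\int_0^yX\,dy'$, so $X\le\sqrt2e^{\omega y}$. It follows that $\sqrt a\int_0^yX\,dy'\le\sqrt{2a}\,(e^{\omega y}-1)/\omega$. Because $a\le U$, this is less than $\ell$ when $e^{\omega y}<2$. By continuity, $X\le2\sqrt2$ and Eq.~(\ref{one}) hold for all $|s|\le s_0=a^2(\ln2)/\omega$.

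The identity $R^{-1/2}O_sR=R^{1/2}O_s+R^{1/2}[H,O]_sR$ now gives $\|(OO')_sR\|\le2X^2$ for any two operators of these types. For $V$ we integrate Eq.~(\ref{flow}) with $[H,V]=-iD$, starting from Eq.~(\ref{basic}). The outcome is
\begin{equation}
\|D_sR\|\le C\omega,\quad \|(\mathbf F^2)_sR\|\le C\omega^2,\quad \|V_sR\|\le C .
\label{bounds}
\end{equation}
These bounds extend to $|{\rm Re}\,s|\le s_0$, since the imaginary part of $s$ produces a unitary conjugation.

Let $\Pi$ project onto $H\le a$, so that $\|R^{-1}\Pi\|\le2a$. From now on $s=s_0/2$. Cauchy's estimate for the $s$ derivative of $\Pi D_s\Pi$, combined with Eq.~(\ref{flow}), gives
\begin{equation}
\|\Pi[H,D_s]\Pi\|\le(2a)^2\,C\omega a/s_0\le C\omega^2a .
\label{second}
\end{equation}

For the second step, write the wave function as $e^{-iAhV}\chi$. This factor equals 1 before and after the waveform, and $\chi$ evolves under $H+W$, where
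\begin{equation}
W=-Ah\,D+\tfrac12A^2h^2\,\mathbf F^2-\dot Ah\,V .
\label{W}
\end{equation}
By Eq.~(\ref{bounds}) and $|\dot A|\le C\omega$, we have $\|W_s\Pi\|\le C\omega\tau a$. Let $\phi$ evolve from the same initial state under the truncated Hamiltonian $H+\Pi W\Pi$, and put $\xi=e^{-sR}\phi$. Then
\begin{equation}
\frac{d}{dt}\ln\|\xi\|={\rm Im}\langle W_s\rangle ,
\label{growth}
\end{equation}
where the brackets denote the normalized expectation in $\xi$.

The last two terms of Eq.~(\ref{W}) contribute at most $C\tau^2\omega^2aT$ and $C\tau a$ to the time integral of Eq.~(\ref{growth}). We integrate the first term by parts. The function $h$ has a periodic antiderivative bounded by $\tau^2$, and $|\langle D_s\rangle|\le C\omega a$. Equation~(\ref{second}) and $\tau a\le1$ give
\begin{equation}
\Big|\frac{d\langle D_s\rangle}{dt}\Big|\le C\omega^2a+4\|W_s\Pi\|\|D_s\Pi\|\le C\omega^2a .
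\end{equation}
At any time, therefore, $\ln\|\xi\|$ has increased by at most
\begin{equation}
C\frac a\omega\left(\omega\tau+\omega^3\tau^2T\right)\le\frac{a}{24\omega}.
\label{total}
\end{equation}
The last inequality holds for small $c_0$, by Eq.~(\ref{time}) and $\omega\tau\le c_0\Delta/(48L\omega)$.

Initially $\|\xi\|\le e^{-3s/(4a)}$, because $E\le a/3$. Moreover, $\|(1-\Pi)e^{sR}\|\le e^{s/(2a)}$ and $s/(4a)\ge a/(12\omega)$. Duhamel's formula now gives
\begin{equation}
\begin{aligned}
\|\chi-\phi\|&\le\int\|(1-\Pi)e^{sR}W_s\xi\|\,dt\\
&\le C\omega\tau aTe^{-a/(24\omega)}\le CL\ln L\,e^{-2L}.
\end{aligned}
\label{trunc}
\end{equation}

For the third step we work in the range of $\Pi$, where all operators are bounded. Let $S_\infty$ be the normalized step (\ref{step}) without the cutoff at $\pm t_0$. It is analytic, and
\begin{equation}
\begin{gathered}
|\dot S_\infty(t+iy)|\le\frac Cb\,e^{-\frac12\cosh(t/b)}\qquad(|y|\le b),\\
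\int\left(|\dot S-\dot S_\infty|+t_0^{-1}|S-S_\infty|\right)dt\le Ce^{-4L}.
\end{gathered}
\label{Sinf}
\end{equation}
Replacing $S$ by $S_\infty$ in $A$ thus changes the truncated interaction-picture evolution by at most $CL\ln L\,e^{-4L}$. We make this replacement.

Let $\Sigma(z,\theta)$ be that evolution, from $t=-\infty$ to $\infty$, when $A$ and $h$ in Eq.~(\ref{W}) are evaluated at $t+z$ and $t+\theta$, respectively. Its Dyson series shows that it is analytic in $z$ for $|{\rm Im}\,z|<\pi b/2$, and continuous and periodic in $\theta$. Only the imaginary parts of the coefficients in $W$ can change norms. For $z=\pm ib$, Eq.~(\ref{Sinf}) gives $|A|\le C$, $\int|{\rm Im}\,A|\,dt\le Cb$, and $\int|\dot A|\,dt\le C$. For small $c_0$ we obtain
\begin{equation}
\|\Sigma(\pm ib,\theta)\|\le e^{C\omega\tau ab}\le e^{\Delta b/2}=e^{2L}.
\end{equation}

Let $\Sigma_m(z)$ be the Fourier coefficient of $e^{im\pi\theta/\tau}$. A real shift of both $z$ and $\theta$ is a time translation, so $\Sigma(z,\theta+z)=e^{-iHz}\Sigma(0,\theta)e^{iHz}$. Consequently
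\begin{equation}
\Sigma_m(0)=e^{im\pi z/\tau}e^{iHz}\Sigma_m(z)e^{-iHz},
\end{equation}
and this identity continues analytically to $z=\pm ib$. Analyticity in time is the usual source of exponential adiabatic estimates \cite{jp,nenciu,martinez}. Here it is applied to each harmonic of the chopping separately.

For $m\ne0$ we choose $z=ib\,{\rm sgn}\,m$. Since $1/\tau\ge a\ge\Delta$,
\begin{equation}
\|\Sigma_m(0)\|\le e^{-(|m|\pi/\tau-a)b+2L}\le e^{-6|m|L}.
\end{equation}
For $m=0$, the choice $z=ib$ bounds the amplitude to end at least $\Delta$ above $I$ by $e^{-\Delta b+2L}=e^{-2L}$. The choice $z=-ib$ gives the same bound below $I$. Summing over $m$ and adding Eq.~(\ref{trunc}), we find a total amplitude of at most $CL\ln L\,e^{-2L}$. This is less than $e^{-L}$ for $L\ge L_0$, which proves the first result.

Second, we remove the restriction to small $\omega\tau$. Constants may now depend on $E/\omega$ and $\Delta/\omega$. Multiplying $V$ by $\delta$ multiplies $\omega$ by $\sqrt\delta$ and $U$ by $\delta$. Let $\delta$ be the largest of $1/2,1/4,\ldots$ for which $\sqrt\delta\,\omega\tau a\le c_0\Delta$. {\it Suppose that $L\ge L_0$, that $a\le\sqrt\delta\,U$, and that for all $\delta\le u\le1$ the operator $K+uV$ has no spectrum in}
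\begin{equation}
\big(\sqrt u\,E,\ \sqrt u\,(E+\Delta)\big).
\label{gap}
\end{equation}
{\it Then a waveform with $0\le u\le1$ and dark windows of length $\tau$ takes any state out of the subspace $H\le E$ with amplitude at most $e^{-L}$. It depends only on $\omega$, $E$, $\Delta$, $\tau$, and $L$, and its duration is at most}
\begin{equation}
C\left(\omega^{-1}+L\tau\right)L\ln L .
\label{time2}
\end{equation}

The waveform halves the intensity repeatedly until it reaches $\delta$, applies Eq.~(\ref{wave}) to the trap $\delta V$ with resolution $\sqrt\delta\Delta$, and retraces the halvings. The middle stage has peak intensity $2\delta\le1$. It satisfies Eq.~(\ref{cond}) with $E$ replaced by $\sqrt\delta E$, so its error is at most $CL\ln L\,e^{-2L}$. By scaling, it remains to treat a single halving $u=1-S(t)/2$, for which we take $b=C_1L/\Delta$ with $C_1$ large. We use the iteration of Joye and Pfister \cite{jp}, and give the estimates to show that they are uniform in $V$.

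Let $H(z)=K+[1-S_\infty(z)/2]V$. Fix a real $t$, and consider the circle centered at zero that passes through the middle of the gap (\ref{gap}) of $H(t)$. For $\zeta$ on this circle, $\|(H(t)-\zeta)^{-1}\|\le C/\Delta$, and $\|V(H(t)-\zeta)^{-1}\|\le C$ by Eq.~(\ref{basic}). A Neumann series gives the same bounds for $H(z)-B$ whenever $\|B\|\le c\Delta$ and $|z-t|\le\kappa b$, where $\kappa\le1/2$ is a small constant. The Riesz projection $P[B]$ of $H(z)-B$ for this circle therefore obeys
\begin{equation}
\begin{gathered}
\|P[B]\|\le C,\qquad \|VP[B]\|\le C\omega,\\
\|P[B]-P[B']\|\le C\|B-B'\|/\Delta .
\end{gathered}
\label{riesz}
\end{equation}

Define $B_0=0$, $P_j=P[B_j]$, and $B_{j+1}=i[\dot P_j,P_j]$. Let $\eta(t)$ be the maximum of $|\dot S_\infty|$ on the disk $|z-t|\le\kappa b$. From Eq.~(\ref{step}), $\eta\le C/b$, $\int\eta\,dt\le C$, and $\eta(\pm t_0)\le Ce^{-2L}/b$. Differentiating the resolvent gives $\|B_1\|\le C\eta$ on the disk. Set $N=\lceil2L\rceil$, and reduce the radius by $\kappa b/(2N)$ at each iteration. Cauchy's estimate and Eq.~(\ref{riesz}) give, for the suprema on successive disks,
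\begin{equation}
\|B_{j+1}-B_j\|\le\frac{CN}{b\Delta}\|B_j-B_{j-1}\| .
\end{equation}
For large $C_1$ the prefactor is below $1/e$. By induction $\|B_j\|\le C\eta\le c\Delta$, so the iteration is well defined, and $\|B_{N+1}-B_N\|\le C\eta e^{-N}$.

For real $t$ the $P_j$ are orthogonal projections. The identities $[[\dot P,P],P]=\dot P$ and $[H(t)-B_N,P_N]=0$ give
\begin{equation}
i\dot P_N-[H(t),P_N]=[B_{N+1}-B_N,P_N].
\end{equation}
The amplitude to leave the range of $P_N$ is bounded by the time integral of the norm of the right side, which is at most $Ce^{-2L}$. Using the actual step $S$ adds at most $C\omega\int|S-S_\infty|\,dt\le Ce^{-2L}$. At $\pm t_0$, the projection $P_N$ is within $Ce^{-2L}$ of the spectral projection of the actual trap. One halving thus has error $Ce^{-2L}$, and the same proof applies to a doubling.

We use $L+j$ in place of $L$ for the $j$th halving above the lowest intensity. The errors then sum to $Ce^{-2L}$. The durations sum to at most
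\begin{equation}
C\sum_{j\ge0}\frac{(L+j)\ln(L+j)}{\omega\sqrt{2^j\delta}}\le\frac{CL\ln L}{\omega\sqrt\delta},
\end{equation}
and the middle stage obeys the same bound. Since $\delta^{-1/2}\le C(1+\omega\tau L)$, the second result follows.

To deduce Eq.~(\ref{main}), consider a tweezer $V=U_0v(\mathbf r/w)$ of waist $w$. We assume that the bounded profile $v$ has a single, nondegenerate zero and stays away from zero at infinity. The spectrum of $(K+uV)/(\sqrt u\,\omega)$ depends only on $\sqrt u\,U/\omega$. As this ratio tends to infinity, the $n$th eigenvalue tends to that of the harmonic approximation, for each fixed $n$ \cite{simon}. Choose $[E,E+\Delta]$ strictly between the two lowest harmonic levels. The condition $a\le\sqrt\delta\,U$ implies $\sqrt u\,U/\omega\ge48L$, so the gap assumption holds automatically for large $L$. That condition is in turn satisfied if
\begin{equation}
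L(1+\omega\tau L)\le cU/\omega .
\end{equation}
For $U_0\tau\ge1$ we may therefore take $L=c\sqrt{U_0/(\omega^2\tau)}$. This proves Eq.~(\ref{main}), with the prefactor covering the case $L<L_0$.

The mean energy gain is at most $e^{-L}\|H\psi\|$, where $\psi$ is the final state. Because $V$ and its derivatives are bounded, $\|H\psi\|/\omega$ grows at most polynomially in $\omega T$ and $U_0/\omega$. At fixed $\omega\tau$, the heating in vibrational quanta is thus also smaller than every power of $\omega/U_0$.

Finally, we ask whether a much shorter waveform could do as well. Fix a band $[\nu_1,\nu_2]\subset(0,\omega/2]$ of arbitrarily small positive width. Constants now depend on $\nu_1/\omega$ and $\nu_2/\omega$. {\it Let $0\le u\le2$, let $u=1$ outside $[0,T]$, and let $u$ vanish on an interval of length $\tau$. Let $\epsilon\le c\min(1,\omega^2/U^2)$ and $k=\epsilon^{1/4}\sqrt\omega$. Suppose that, for every $\nu$ in the band, the ground state of}
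\begin{equation}
V=\tfrac12\nu^2\mathbf r^2+6\omega^{3/2}(kx-\sin kx)/k
\label{test}
\end{equation}
{\it is excited with amplitude at most $\epsilon$. Then}
\begin{equation}
\omega T\ge c\ln\frac1\epsilon-C\ln\Big(2+\frac1{\omega\tau}\Big).
\label{lower}
\end{equation}

Set $\omega=1$. The added term in Eq.~(\ref{test}) has curvature $6k\sin kx$, with $k\le c\min(1,1/\ell)$. These traps are therefore convex, nonnegative, and in the class (\ref{class}). By comparison with harmonic wells, their ground states have a gap of at least $\nu_1/2$. Our first result covers all of them with a single waveform.

The $x$ motion separates, and its perturbation is $\lambda x^3+O(\lambda^2|x|^5)$, where $\lambda=k^2=\sqrt\epsilon$. Let $\ddot f+\nu^2uf=0$, with $f(0)=1$ and $\dot f(0)=i\nu$. The harmonic problem has the normalized solution $\psi_G\propto f^{-1/2}e^{i\beta_2x^2/2}$, where $\beta_2=\dot f/f$. To first order in $\lambda$ the wave function is
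\begin{equation}
\begin{gathered}
\psi_G\left[1+i\lambda(\beta_3x^3+\beta_1x)\right],\\
\dot\beta_3=-3\beta_2\beta_3-u,\qquad \dot\beta_1=-\beta_2\beta_1+3i\beta_3 ,
\end{gathered}
\label{ansatz}
\end{equation}
with the stationary initial values $\beta_3=i/(3\nu)$ and $\beta_1=i/\nu^2$. Because of the gap, this function starts within $C\lambda^2$ of the true ground state. We have $|f|,|\dot f|\le Ce^{CT}$, and the Wronskian ${\rm Im}(f^*\dot f)=\nu$ gives the same bound for $1/|f|$. The residual of Eq.~(\ref{ansatz}) in the Schr\"odinger equation thus has norm at most $Ce^{CT}\lambda^2$.

By hypothesis, the function (\ref{ansatz}) then returns to its initial value, up to a phase, within $\epsilon_1=Ce^{CT}\epsilon$. We may assume that $\epsilon_1$ is small, since otherwise Eq.~(\ref{lower}) already holds. Define
\begin{equation}
\rho=\beta_2/\beta_2(0)-1,\qquad \sigma=\beta_3/\beta_3(0)-1 .
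\end{equation}
The Gaussian overlap satisfies $1-|\langle\psi_G(0)|\psi_G(T)\rangle|^4=|\rho(T)/[2+\rho(T)]|^2$. Comparing the parts even in $x$ therefore gives $|\rho(T)|\le C\epsilon_1$. The odd parts then give $\lambda|\sigma(T)|\le C\epsilon_1$.

At time $T$, the combinations
\begin{equation}
f\rho=\frac{\dot f}{i\nu}-f,\qquad f^3\sigma=1-f^3+3i\nu\int_0^Tuf^3dt
\end{equation}
are entire functions of $\nu$. They are bounded by $Ce^{CT}$ for $|\nu|\le2$ and by $Ce^{CT}\sqrt\epsilon$ on the band. The two-constants theorem, applied to this disk slit along the band, bounds them by $Ce^{CT}\epsilon^c$ for $|\nu|\le1$. Since $f=1$ at $\nu=0$, the coefficients $\rho_3$ and $\sigma_3$ of $(i\nu)^3$ in $\rho(T)$ and $\sigma(T)$ obey a bound of the same form.

These two coefficients cannot both be small. With $g=u-1$, the equations of motion are
\begin{equation}
\dot\rho=i\nu(g-2\rho-\rho^2),\quad
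\dot\sigma=3i\nu(g-\rho-\sigma-\rho\sigma).
\end{equation}
Let $G_1$, $G_2$, $G_3$ be the successive integrals of $g$ from $t=0$, and let $Y=\int_0^tG_1^2\,dt'$. Expansion in powers of $i\nu$ gives
\begin{equation}
\begin{aligned}
\rho_1&=G_1,&\rho_2&=-2G_2,&\rho_3&=4G_3-Y,\\
\sigma_1&=3G_1,&\sigma_2&=-12G_2,&\sigma_3&=42G_3-9Y .
\end{aligned}
\end{equation}
The function $G_1$ has slope $-1$ throughout the dark interval. At time $T$, therefore,
\begin{equation}
2\sigma_3-21\rho_3=3Y\ge\tau^3/4 .
\end{equation}
Hence $\tau^3\le Ce^{CT}\epsilon^c$, which is Eq.~(\ref{lower}). The positivity used here is of the same kind as that which limits the order of splitting formulas with positive coefficients \cite{suzuki}.

Take $\epsilon=e^{-L}$ with $L\ge C\ln[2+U/\omega+1/(\omega\tau)]$. Equation~(\ref{lower}) then requires $\omega T\ge cL$. Within the range (\ref{cond}), the duration (\ref{time}) is thus optimal up to a factor of order $\ln L=\ln\ln(1/\epsilon)$. At fixed $\omega\tau$, Eq.~(\ref{lower}) also shows that no waveform with $0\le u\le2$ and bounded $\omega T$ can improve on the $U^{-4}$ law for all these traps.

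To summarize, modulation of the trap intensity alone can provide dark windows for Rydberg gates while making the motional heating exponentially small. Chopping by itself gives an exponent of order $1/(\omega\tau)$, in nearly the shortest time possible for an untuned waveform. Combined with a temporary lowering of the trap, it gives Eq.~(\ref{main}) with no restriction to small $\omega\tau$, and so goes beyond every finite order of anharmonic correction. The trapping wavelength and the Rydberg level can be chosen independently, for instance to minimize photon scattering.

A few remarks bear on practical use. The proof requires only that $h$ have period $2\tau$, zero mean, and $|\dot h|\le1$, so finite switching edges are allowed and merely shorten the dark windows. In ordinary units, the exponent in Eq.~(\ref{main}) is proportional to the ratio of the waist to the spreading length $\sqrt{\hbar\tau/M}$, which is 27~nm for Rb at $\tau=1~\mu$s. We have not optimized the constants, so our bounds establish scaling laws and do not predict the heating in a particular apparatus. The waveforms last many trap periods, and the echoes of Ref.~\cite{sagi} remain faster when the frequencies are known and their residual heating is acceptable. Recoil from the Rydberg lasers \cite{recoil} must be accounted for separately, as it must with polarizability matching. Whether the exponent in Eq.~(\ref{main}) and the duration (\ref{time2}) are the best possible remains open.

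\end{document}
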